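# Quantum measurement tomography with adaptively chosen mini-batches

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mini-batch stochastic gradient descent (SGD) was recently proposed for quantum measurement tomography (QMT), with numerical support but without error guarantees. We give SGD algorithms for QMT that provably need fewer shots than the best known protocols. Consider a $k$-outcome measurement in dimension $d$. With random orthonormal bases as mini-batches, $O(\varepsilon^{-2}\ln k)$ iterations and $O(dk\,\varepsilon^{-4}\ln k)$ shots give a physical estimate with average error $\varepsilon$. With mini-batches chosen from earlier outcomes, $\tilde O(d^3/\varepsilon^6+d^{5/2}k^{1/2}/\varepsilon^3+dk/\varepsilon^4)$ shots give error $\varepsilon$ on every input state, although the processing time is then exponential in $d$. At fixed accuracy and for $k\gg d$, this beats the order $d^2k$ that is optimal for nonadaptive protocols, by a factor of up to $d$. We also prove lower bounds for adaptive protocols. For $k\ge d^3$, the bounds together determine the shot complexity, up to logarithms, as $k\min\{d/\varepsilon^4,d^2/\varepsilon^2\}$.

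## I. Introduction

Every result of a quantum experiment passes through a measurement device, and the device must be calibrated before the result can be trusted. Quantum measurement tomography (QMT) does this by sending in known probe states and estimating the positive operator-valued measure (POVM) that describes the outcomes. Its two main costs are the number of shots and the classical data processing.

Data processing has traditionally relied on maximum likelihood [1] or on linear inversion followed by a correction [2]. Gaikwad, Torres, and Kockum [3] proposed mini-batch stochastic gradient descent (SGD) over parameterizations that enforce physicality, and found large speedups over convex solvers in simulations. They give no convergence guarantee and leave the data requirements of SGD for future work.

The best general guarantees that we know of are due to Zambrano, Ramos-Calderer, and Kueng [4]. For $k$ outcomes in dimension $d$, their projected least-squares protocol uses $O((d^3+d^2k)/\varepsilon^2)$ shots for worst-case error $\varepsilon$, and $O(d^2k/\varepsilon^2)$ shots for average-case error $\varepsilon$. They also give lower bounds for nonadaptive probes. Protocols with ancillas [5,6] belong to a different access model.

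Adaptive probes are known to improve how the infidelity of a detector estimate decays with the number of shots [7]. Whether they can improve the dependence on $d$ and $k$ has, to our knowledge, remained open. For single-copy state tomography in trace distance, adaptivity does not help [8].

Here, we show that it does help in QMT. We first introduce an SGD step that converges globally on finite-shot data. With random mini-batches, it gives a fast algorithm with average-case guarantees. Our main result comes from selecting mini-batches on which the current estimate is wrong. Such probes can be found with a number of shots proportional to $\sqrt k$, and only they need to be measured at a cost proportional to $k$.

Several ingredients are known. Our step is a matrix-exponentiated gradient update [9,10] of the logarithmic form used in Refs. [6,11]. Alternating between finding a violated query and making a multiplicative update is familiar from private data release [12]. Our surveys use the linear estimator of Ref. [13], and the $\sqrt k$ cost has the same origin as in $\chi^2$ testing [14]. A sample size linear in $d$ for average-case learning of two-outcome measurements appears in Ref. [15].

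Section II describes the algorithms, Sec. III states the results, and Sec. IV discusses their limits. The proofs are in the appendixes. The work is analytical, and we report no simulations.

## II. Methods

### A. Formalism and performance metrics

The unknown POVM is $\Pi=(\Pi_1,\dots,\Pi_k)$, with $\Pi_j\succeq0$, $\sum_j\Pi_j=I$, and $d,k\ge2$. A *shot* prepares a known state on $\mathbb C^d$ and records one outcome. A protocol is *adaptive* if its probes may depend on earlier outcomes.

For a tuple of matrices $G=(G_1,\dots,G_k)$, write $G(x,y)=(\langle x|G_j|y\rangle)_j\in\mathbb C^k$ and $G(x)=G(x,x)$. Thus $\Pi(z)$ is the outcome distribution of a unit vector $z$. If all $G_j\succeq0$, the Cauchy–Schwarz inequality gives

$$\|G(x,y)\|_1\le\Big\|\sum_jG_j\Big\|\,\|x\|\,\|y\|.\tag{1}$$

We use the worst-case (operational) distance and the average distance over an ensemble $\mu$:

$$d_{\rm op}(\Pi,\hat\Pi)=\tfrac12\max_{\|z\|=1}\|\Pi(z)-\hat\Pi(z)\|_1,\qquad d_\mu(\Pi,\hat\Pi)=\tfrac12\,\mathbb E_{z\sim\mu}\|\Pi(z)-\hat\Pi(z)\|_1 .$$

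For positive weights $q\in\mathbb R^k$, define $\langle x,y\rangle_q=\mathrm{Re}\sum_j\bar x_jy_j/q_j$, with norm $\|x\|_q$. Then $\|x\|_1\le\|q\|_1^{1/2}\|x\|_q$. If all $q_j\ge1/k$, then also $\|x\|_q\le\sqrt k\|x\|_1$ and $\max_j|x_j|/q_j\le\sqrt k\|x\|_q$.

The symbol $\lesssim$ hides absolute constants, and $\tilde O$ hides fixed powers of $\ln(dk/\varepsilon)$.

### B. The gradient step

The iterate is a tuple $F$ of positive definite matrices, initially $F_j=I/k$. Put $S=\sum_jF_j$ and $\Delta=\Pi-F$.

A mini-batch consists of *orthonormal* probes $\psi_1,\dots,\psi_m$. Each is measured $B$ times, giving frequencies $\hat p_{ij}$. We use a step size $s\le1/64$ and weights $Q_{ij}\ge\max\{1/k,\,64sF_j(\psi_i)\}$, fixed before these shots. The update is

$$g_{ij}=s\,\frac{\hat p_{ij}-F_j(\psi_i)}{Q_{ij}},\qquad \ln F_j\leftarrow\ln F_j+\sum_{i=1}^m\ln(1+g_{ij})\,|\psi_i\rangle\langle\psi_i|.\tag{2}$$

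Here $g_{ij}\ge-1/64$ is a gradient step for the weighted squared loss $(\hat p_{ij}-F_j(\psi_i))^2/2Q_{ij}$.

After each update, we repeat the *sweep*

$$\ln F_j\leftarrow\ln F_j-\ln S\quad\text{for all }j\tag{3}$$

until $\Omega(S):=\mathrm{Tr}(S-I-\ln S)$ is at most a tolerance $\kappa$. An exactly physical POVM is always available as $S^{-1/2}F_jS^{-1/2}$, which is the HONEST normalization of Ref. [3].

Progress is measured by the relative entropy

$$D(F)=\sum_j\mathrm{Tr}\big[\Pi_j(\ln\Pi_j-\ln F_j)-\Pi_j+F_j\big].$$

It is nonnegative by Klein's inequality, and initially at most $d\ln k$.

### C. Choosing the mini-batches

The numerical parameters of this subsection ($n_0,n_1,n_2,\delta,\tau,B,M$) are listed in Appendix B.

#### 1. Surveys

Let $A$ be a subspace of dimension $a\ge1$ with projector $P_A$, and let $R=P_A/2a+I/2d$. One shot of a *survey of $A$* draws a unit vector $h$ with density $d\langle h|R|h\rangle$ relative to Haar measure, and probes with $R^{1/2}h/\|R^{1/2}h\|$. A survey of $n$ shots, with outcomes $j_1,\dots,j_n$, returns

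$$Y_j=\frac1n\sum_{i:\,j_i=j}R^{-1/2}\big[(d+1)|h_i\rangle\langle h_i|-I\big]R^{-1/2}.\tag{4}$$

Before using a subspace $A$, we take a short preliminary survey and set $w_j$ equal to $1/k$ plus the observed frequency of $j$. Hence $\|w\|_1=2$.

We fix $\delta$-nets of the unit spheres of $A$ and of $\mathbb C^d$. A *net pair* $(u,v)$ has $u$ in the first net and $v$ in the second.

#### 2. Caps and envelopes

The protocol begins with one survey $Y^0$ of $\mathbb C^d$, of size $n_0$. For net points $z$, it defines the *caps*

$$\omega_j(z)=w_j+\max\{0,\;Y^0_j(z)-\tau w_j\}.\tag{5}$$

Other unit vectors inherit the caps of the nearest net point. The caps account for unusually likely outcomes, which would otherwise force a small step size.

A *$\theta$-envelope* assigns to each unit vector $z$ a positive probability vector $W(z)$ with $\|\Pi(z)\|^2_{W(z)}\le\theta$. The uniform distribution is a $k$-envelope. Envelopes control the shot noise in Eq. (2).

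#### 3. The refinement routine

The routine takes a $\theta$-envelope $W$ and a threshold $\eta$. It starts from $F_j=I/k$ and $A=\mathbb C^d$, and uses $s=1/64\tau$ and $\kappa=1/4$. The work done on one subspace $A$ is called a *level*.

1. Obtain $w$, and take two surveys $Y^1,Y^2$ of $A$, each of size $n_1$. For every net pair, let $\varphi_r$ be the normalization of $u+\mathrm i^rv/2$, for $r=0,\dots,3$, and set
$$q=w+\sum_r\big[W(\varphi_r)+\omega(\varphi_r)\big].$$

2. Take a fresh survey $Y$ of $A$, of size $n_2$. For every net pair, let $\tilde F_j$ be the point nearest to $F_j(u,v)$ in the complex disc of radius $6\tau q_j$ about zero. *Flag* the pair if
$$\hat X=\langle Y^1(u,v),Y^2(u,v)\rangle_q-2\langle\tilde F,Y(u,v)\rangle_q+\|\tilde F\|_q^2\ \ge\ \eta.\tag{6}$$

3. Set $L=\{0\}$. Look for a flagged pair $(u,v)$ and unit vectors $u'\in A\cap L^\perp$ and $v'\in L^\perp$ with $\|u-u'\|,\|v-v'\|\le\delta$. Add $u'$ and $v'$ to the subspace $L$. Repeat until $m=\lceil a/8\rceil$ pairs are selected or no such pair exists.

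4. If $m$ pairs were selected, form a mini-batch. For each pair, draw $r$ uniformly, let $\psi$ be the normalization of $u'+\mathrm i^rv'/2$, and use the weights $Q_j=q_j+F_j(\psi)/\tau$. These probes are orthonormal. Apply Eqs. (2) and (3), and return to step 2.

5. Otherwise, store $q$ and $\tilde F$ for all net pairs and replace $A$ by $L+P_AL$. Stop if this subspace is zero, and go to step 1 if it is not.

The routine aborts if step 4 would bring the total number of mini-batch probes above $M$.

Only the first term of Eq. (6) has a cost proportional to $\sqrt k$. It does not involve $F$, so it is measured once per level and reused.

Appendix C turns the stored data into an estimate of $\Pi(z)$ for every $z$, and into a better envelope. The full protocol halves $\theta$ repeatedly in this way, makes one accurate call, and fits a POVM to the result.

## III. Results

### A. Random mini-batches

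Suppose that each mini-batch is drawn independently from a fixed distribution over orthonormal $m$-tuples. Let $\mu$ be the distribution of a uniformly chosen member of the tuple. The case $m=d$ covers Haar-random bases and random product Pauli bases. The case $m=1$ covers every ensemble of pure states, including truncated coherent states.

**Theorem 1.** Let $0<\varepsilon\le1/2$. Run Eqs. (2) and (3) with

$$s=\tfrac1{64},\quad Q_{ij}=F_j(\psi_i)+\tfrac1k,\quad B=\Big\lceil\frac k{8\varepsilon^2}\Big\rceil,\quad\kappa=m\varepsilon^2,\quad T=\Big\lceil\frac{256\,d\ln k}{m\varepsilon^2}\Big\rceil .$$

Let $\hat\Pi$ be the average of the first $T$ HONEST-normalized iterates. For every $\Pi$, the output is a POVM with $\mathbb E\,d_\mu(\Pi,\hat\Pi)\le3\varepsilon$. The algorithm uses $N=O(dk\,\varepsilon^{-4}\ln k)$ shots and, in expectation, $O(N+Tkd^3)$ operations, counting an eigendecomposition as $O(d^3)$.

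For $m=d$, the number of iterations does not depend on the dimension, and each has the same order of cost as a HONEST iteration in Ref. [3].

For Haar-random bases, $d_\mu$ is within constant factors of the average-case distance of Ref. [4]; see Ref. [16]. Theorem 1 therefore improves the bound $d^2k/\varepsilon^2$ by a factor of order $d\varepsilon^2/\ln k$. In particular, that bound can be optimal on average only for $\varepsilon\lesssim\sqrt{(\ln k)/d}$.

### B. Adaptive mini-batches

**Theorem 2.** Let $0<\varepsilon\le1/2$. There is an adaptive, ancilla-free protocol that, for every $\Pi$, returns a POVM with $d_{\rm op}(\Pi,\hat\Pi)\le\varepsilon$ with probability at least $2/3$. It uses

$$N=\tilde O\!\left(\frac{d^3}{\varepsilon^6}+\frac{d^{5/2}k^{1/2}}{\varepsilon^3}+\frac{dk}{\varepsilon^4}\right)\text{ shots}.\tag{7}$$

No assumption on rank, spectrum, or sparsity is made. At $k=d^2$, the smallest size of an informationally complete measurement, the cost at fixed accuracy falls from $d^4$ to $d^{7/2}$, up to logarithms.

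### C. Lower bounds

**Theorem 3.** Let $\varepsilon$ be below a small absolute constant. Suppose that an ancilla-free protocol, with pure or mixed probes, achieves $d_{\rm op}\le\varepsilon$ with probability at least $2/3$ for every $\Pi$. Then

$$N\gtrsim\frac{d^3}{\varepsilon^2}+k\min\Big\{\frac d{\varepsilon^4},\frac{d^2}{\varepsilon^2}\Big\}.\tag{8}$$

For a suitable ensemble $\mu$, the second term is a lower bound even for $d_\mu$. If the protocol is nonadaptive, then $N\gtrsim d^2k/\varepsilon^2$.

The nonadaptive bound is stated in Ref. [4]. We include a short proof because our separation needs it at fixed $\varepsilon$. The bound for $d_\mu$ shows that Theorem 1 is optimal over ensembles, up to $\ln k$, when $\varepsilon\ge d^{-1/2}$.

**Corollary.** For $k\ge d^3$ and $\varepsilon$ as in Theorem 3, the shot complexity of ancilla-free QMT in operational distance is $\tilde\Theta\big(k\min\{d/\varepsilon^4,\,d^2/\varepsilon^2\}\big)$.

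Indeed, for $\varepsilon\ge d^{-1/2}$ the last term of Eq. (7) dominates. For smaller $\varepsilon$, the upper bound of Ref. [4] matches Eq. (8).

At fixed small $\varepsilon$, and up to logarithms, the bounds compare as follows.

| Outcomes | Nonadaptive optimum | Adaptive upper bound | Adaptive lower bound |
|---|---|---|---|
| $k\le d$ | $d^3$ | $d^3$ | $d^3$ |
| $d\le k\le d^3$ | $d^2k$ | $d^{5/2}k^{1/2}$ | $d^3+dk$ |
| $k\ge d^3$ | $d^2k$ | $dk$ | $dk$ |

## IV. Conclusion and outlook

We have given SGD algorithms for QMT with global, finite-shot guarantees. Random mini-batches give a fast algorithm whose average-case shot count is linear in $d$. Adaptive mini-batches give worst-case guarantees that no nonadaptive protocol can match when there are many more outcomes than dimensions. For $k\le d$, adaptivity gains at most a constant factor.

Three limitations remain. First, the protocol of Theorem 2 searches nets of size $(dk/\varepsilon)^{O(d)}$, so it saves shots but is not computationally efficient. Second, for $d<k<d^3$ our bounds at fixed accuracy differ by a factor of up to $\sqrt d$. Third, we assume exactly known probes, and the adaptive protocol needs arbitrary pure states. An efficient search for flagged pairs, and a version restricted to product probes, are natural next steps.

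## Appendix A: Descent and proof of Theorem 1

**Lemma 1.** A sweep lowers $D$ by at least $\Omega(S)$. If $B\ge8sk$, the update (2) lowers $D$ in expectation by at least

$$\sum_{i,j}\left[\frac s2\,\frac{\Delta_j(\psi_i)^2}{Q_{ij}+4s|\Delta_j(\psi_i)|}-\frac{2s^2}B\,\frac{\min\{\Pi_j(\psi_i),F_j(\psi_i)\}^2}{Q_{ij}^2}\right].\tag{A1}$$

*Proof.* We use the Golden–Thompson inequality $\mathrm{Tr}\,e^{G+H}\le\mathrm{Tr}\,e^Ge^H$. For a sweep, it gives $\sum_j\mathrm{Tr}\,e^{\ln F_j-\ln S}\le d$. So $D$ changes by at most $\mathrm{Tr}\ln S+d-\mathrm{Tr}\,S=-\Omega(S)$. In particular, the sweeps terminate.

Since the probes are orthonormal, the matrix added in Eq. (2) has exponential $I+\sum_ig_{ij}|\psi_i\rangle\langle\psi_i|$. Hence $D$ falls by at least $\sum_{i,j}\Gamma_{ij}$, where

$$\Gamma_{ij}=\Pi_j(\psi_i)\ln(1+g_{ij})-F_j(\psi_i)\,g_{ij}.$$

Fix $i,j$, and abbreviate the scalars as $p,F,Q,g$ and $\Delta=p-F$. We have

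$$\mathbb Eg=\frac{s\Delta}Q,\qquad\mathbb Eg^2\le\frac{s^2\Delta^2}{Q^2}+\frac{s^2p}{BQ^2},\qquad\ln(1+g)\ge g-g^2 .$$

Suppose first that $p\le Q/4s$. Then

$$\mathbb E\Gamma\ge\frac{3s\Delta^2}{4Q}-\frac{s^2p^2}{BQ^2}.$$

Now $p^2/Q^2\le2\min\{p,F\}^2/Q^2+2k\Delta^2/Q$ and $2s^2k/B\le s/4$. This gives the required term.

Suppose next that $p>p_0:=Q/4s$. Then $p>F$, so $p\ge|\Delta|$. By a monotone coupling of binomial variables, $\mathbb E\ln(1+g)$ is at least its value at $p_0$. At $p_0$, we have $15/64\le\mathbb Eg\le1/4$ and $\mathbb Eg^2\le1/16+1/32$. That value is therefore at least $9/64$.

At the actual $p$, we have $F\,\mathbb Eg\le sFp/Q\le p/64$. Hence $\mathbb E\Gamma\ge p/8\ge|\Delta|/8$, which is at least the first term in Eq. (A1). ∎

*Proof of Theorem 1.* For an iterate $F$, put

$$\Phi=\mathbb E_{z\sim\mu}\sum_j\frac{\Delta_j(z)^2}{F_j(z)+1/k+|\Delta_j(z)|/16}.$$

By Lemma 1, an update lowers $D$ in expectation by at least $m(\Phi/128-\varepsilon^2/256)$. Summing over the iterations, the mean of $\mathbb E\Phi$ is at most

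$$\frac{128\,d\ln k}{mT}+\frac{\varepsilon^2}2\le\varepsilon^2 .$$

Each sweep lowers $D$ by more than $m\varepsilon^2$. The same sum therefore bounds the expected number of sweeps by $O(T)$. An update or sweep costs $O(kd^3)$ operations, and there are $mBT$ shots.

Orthonormality gives $\mathbb E_\mu|z\rangle\langle z|\preceq I/m$. Also, $(\sqrt\lambda-1)^2\le\lambda-1-\ln\lambda$ for $\lambda>0$. So $x=S^{1/2}z$ satisfies

$$\mathbb E_\mu\|x-z\|^2\le\Omega(S)/m\le\varepsilon^2 .$$

Thus $\mathbb E_\mu\|F(z)\|_1=\mathbb E_\mu\|x\|^2\le9/4$, and the denominators in $\Phi$ have expected sum below $4$. Cauchy–Schwarz gives $\mathbb E_\mu\|\Delta(z)\|_1\le2\sqrt\Phi$.

Let $E$ be the normalized iterate, so that $F(z)=E(x)$. By Eq. (1),

$$\mathbb E_\mu\|F(z)-E(z)\|_1\le\mathbb E_\mu\big[\|x-z\|(\|x\|+1)\big]\le2\varepsilon+\varepsilon^2 .$$

Hence $d_\mu(\Pi,E)\le\sqrt\Phi+5\varepsilon/4$. Convexity of $d_\mu$ and Jensen's inequality complete the proof. ∎

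## Appendix B: Parameters and survey estimates

### 1. Parameters

Set

$$\ell=\ln\frac{dk}\varepsilon,\qquad\Lambda=1+\log_2d,\qquad\gamma^2=\frac{\varepsilon^2}{200\Lambda^2},\qquad\tau=\min\Big\{\sqrt d,\ \max\big\{1,(k\varepsilon^6/d)^{1/4}\big\}\Big\}.$$

With large absolute constants $C_1,C_2,C_3,K$, chosen in this order, set

$$\delta=(\varepsilon/dk)^{C_1},\qquad M=\frac{C_2\,\ell d\ln k}{s\eta},\qquad t=\lceil C_3d\ell\rceil,\qquad B=\Big\lceil\frac{Ksk\theta}\eta\Big\rceil .$$

For a subspace of dimension $a$, let $V=144at$. Note that $V\ge t\ge d\ge\tau^2$. The preliminary surveys have $Kk\ell$ shots. The others have the following sizes, rounded up:

$$n_0=K\ell\Big(\frac{Vt}{\gamma^2}+\frac{Vk}{\tau^2}+kt\Big),\qquad n_1=K\ell^2V\Big(\frac{\sqrt{kt}}{\gamma^2}+\frac t{\gamma^4}\Big),\qquad n_2=\frac{KVt}{\gamma^4}.$$

The nets can be chosen with at most $(3/\delta)^{2d}$ points each [17]. The total number of surveys is polynomial in $d,\ell,1/\varepsilon$. So, for large $C_3$, events of probability $O(ke^{-t})$ can be excluded for all net pairs and all surveys, at a total cost of at most $1/100$.

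A multiplicative Chernoff bound also gives

$$\mathrm{Tr}(R\Pi_j)\le2w_j\quad\text{for all }j\tag{B1}$$

after every preliminary survey, except with total probability $1/100$. We assume Eq. (B1) below.

### 2. Concentration

**Lemma 2.** Fix unit vectors $u\in A$ and $v\in\mathbb C^d$, and weights $q\ge w$. For a survey of $n$ shots, let $\xi=Y(u,v)-\Pi(u,v)$.

(a) For fixed $y\in\mathbb C^k$ and $x>0$, with probability at least $1-2e^{-x}$,

$$|\langle y,\xi\rangle_q|\le\sqrt{\frac{8Vx}n}\,\|y\|_q+\frac{\sqrt V\,x}n\max_j\frac{|y_j|}{q_j}.$$

(b) If $\sqrt n\ge t\ln(n+1)$, then with probability $1-O(ke^{-t})$,

$$\|\xi\|_q\lesssim\sqrt{\frac{V(k+t)}n},\qquad\max_j\frac{|\xi_j|}{q_j}\lesssim\sqrt{\frac{Vkt}n}+\frac{\sqrt V\,kt}n .$$

*Proof.* The joint density of $(h,j)$ is $d\langle h|R^{1/2}\Pi_jR^{1/2}|h\rangle$. The Haar identity

$$\int\langle h|G|h\rangle\,|h\rangle\langle h|\,dh=\frac{G+\mathrm{Tr}(G)I}{d(d+1)}$$

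gives $\mathbb EY=\Pi$. Outcome $j$ has probability $\mathrm{Tr}(R\Pi_j)$.

Given $j$, the density of $h$ is $d\langle h|\rho|h\rangle$ for some state $\rho$. Haar moments satisfy $\int|\langle e|h\rangle|^{2p}dh\le p!/d^p$ for unit $e$ and integer $p$. Hölder's inequality then gives

$$\mathbb E\big[(d|\langle e|h\rangle|^2)^p\mid j\big]\le(p+1)!\le2^pp!.$$

So, for unit $e,e'$, the variable $\langle e|[(d+1)|h\rangle\langle h|-I]|e'\rangle$ has conditional $p$th absolute moment at most $6^pp!$.

Let $Z$ be the $(u,v)$ matrix element of one summand in Eq. (4). Since $\|R^{-1/2}u\|^2\le2a$ and $\|R^{-1/2}v\|^2\le2d$, we obtain $\mathbb E[|Z|^p\mid j]\le p!\,V^{p/2}$. By Eq. (B1), for $p\ge2$,

$$\mathbb E\Big|\frac{y_jZ}{q_j}\Big|^p\le\frac{p!}2\cdot4V\|y\|_q^2\cdot\Big(\sqrt V\max_j\frac{|y_j|}{q_j}\Big)^{p-2}.$$

Bernstein's inequality in moment form [18, Theorem 2.10] proves (a). Applying (a) to the coordinate vectors and their imaginary multiples gives the second bound in (b).

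For the first bound, we use Adamczak's inequality [19, Theorem 4]. For independent centered vectors $X_i$ in a Euclidean space, it gives, with probability at least $1-4e^{-t}$,

$$\Big\|\sum_iX_i\Big\|\lesssim\mathbb E\Big\|\sum_iX_i\Big\|+\sigma\sqrt t+t\,\big\|\max_i\|X_i\|\big\|_{\psi_1},\qquad\sigma^2=\sup_{\|y\|=1}\sum_i\mathbb E\langle y,X_i\rangle^2 .$$

Here $\|\cdot\|_{\psi_1}$ is the subexponential norm. Apply this in the norm $\|\cdot\|_q$ to the $n$ centered contributions to $\xi$. By the moment bound on $Z$, the three terms are $O(\sqrt{Vk/n})$, $O(\sqrt{Vt/n})$, and $O(t\ln(n+1)\sqrt{Vk}/n)$. The hypothesis on $n$ absorbs the third term into the first. ∎

### 3. Caps

**Lemma 3.** With probability at least $99/100$, the following holds for every unit vector $z$. We have $\|\omega(z)\|_1\le4$, and there is a nonnegative vector $b(z)$ with

$$\Pi(z)\le2\tau\omega(z)+b(z)\ \text{ entrywise},\qquad\|b(z)\|_{\omega(z)}\le\gamma/1000 .$$

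*Proof.* Let $z$ be a net point and $\xi=Y^0(z)-\Pi(z)$. For each set $J$ of at most $t$ outcomes, take a $1/2$-net of the real $\|\cdot\|_w$-unit vectors supported on $J$. Apply Lemma 2(a) with $x=O(t\ell)$, and take a union bound over $z$, $J$, and these nets. Since $n_0\ge kt\ell$, the restriction $\xi_J$ satisfies

$$\|\xi_J\|_w\lesssim\sqrt{Vt\ell/n_0}.$$

For large $K$, this gives $\|\xi_J\|_w\le\min\{\gamma/2000,\ \tau\sqrt{t/k}\}$.

If $t$ outcomes had $|\xi_j|>\tau w_j$, they would form a set with $\|\xi_J\|_w^2>\tau^2t/k$. So there are fewer than $t$ such outcomes. Put $b_j=|\xi_j|$ on them and $b_j=0$ elsewhere. Then $\|b\|_w\le\gamma/2000$, and $|\xi_j|\le\tau w_j+b_j$ for all $j$.

It follows that $\omega_j\le w_j+\Pi_j(z)+b_j$, so $\|\omega\|_1\le4$. Also,

$$\Pi_j(z)\le Y^0_j(z)+\tau w_j+b_j\le2\tau\omega_j+b_j .$$

For $z$ off the net, add the rounding error to $b$. By Eq. (1), this error has weighted norm at most $2\delta\sqrt k\le\gamma/2000$. ∎

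## Appendix C: Proof of Theorem 2

Assume the conclusion of Lemma 3. We first analyze one call of the refinement routine.

**Proposition.** Suppose that $W$ is a $\theta$-envelope and that

$$\theta\ge16,\qquad\gamma^2\le\eta\le\theta,\qquad\sqrt\theta\le4\eta/\gamma^2.\tag{C1}$$

Apart from the failures counted in Appendix B, the routine aborts with probability $O(1/(C_2\ell))$. Otherwise it determines, for every unit $z$, probability vectors $\hat p(z)$ and $U(z)>0$ with

$$\|\Pi(z)-\hat p(z)\|^2_{U(z)}\le200\Lambda^2\eta.\tag{C2}$$

The proof occupies the next three subsections.

### 1. Accuracy of the score

Fix a net pair, and put $P=\Pi(u,v)$ and $X=\|P-\tilde F\|_q^2$. Polarization gives

$$G(u,v)=\tfrac12\sum_r\mathrm i^{-r}\,G(u+\mathrm i^rv/2),\qquad\text{so}\qquad|G_j(u,v)|\le2\sum_r|G_j(\varphi_r)|.\tag{C3}$$

Since $q\ge W(\varphi_r)$, we have $\|P\|_q\le8\sqrt\theta\le32\eta/\gamma^2$. Also, $\|q\|_1\le22$.

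Let $\xi^1,\xi^2,\xi$ be the errors of $Y^1,Y^2,Y$ at $(u,v)$. Then

$$\hat X-X=\langle P,\xi^1\rangle_q+\langle P,\xi^2\rangle_q+\langle\xi^1,\xi^2\rangle_q-2\langle\tilde F,\xi\rangle_q .$$

The weights $q$ are fixed before $Y^1$ and $Y^2$ are taken, and $\tilde F$ is fixed before $Y$ is taken. We can thus apply Lemma 2 with $x=t$ to each term.

Using $V\ge t$, the first two terms are at most a constant times

$$\frac\eta{\gamma^2}\left(\sqrt{\frac{Vt}{n_1}}+\frac{\sqrt{Vk}\,t}{n_1}\right)\lesssim\frac\eta{\sqrt K}.$$

For the third term, condition on $\xi^1$ and use both parts of Lemma 2. The size $n_1\ge K\ell^2t^2$ meets the hypothesis of part (b). The term is at most a constant times

$$\frac{V(\sqrt{kt}+t)}{n_1}+\frac{V\sqrt{kt}}{n_1}\,\frac t{\sqrt{n_1}}+\Big(\frac{V\sqrt{kt}}{n_1}\Big)^2\frac tV\lesssim\frac{\gamma^2}K .$$

For the last term, use $\|\tilde F\|_q\le\sqrt X+\|P\|_q$ and $|\tilde F_j|/q_j\le6\tau\le6\sqrt V$. The term is at most a constant times

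$$\frac{\gamma^2\sqrt X+\eta}{\sqrt K}+\frac{\gamma^4}K\lesssim\frac{X+\eta}{\sqrt K}.$$

For large $K$, we conclude that $|\hat X-X|\le(X+\eta)/4$ for all net pairs. Therefore

$$\text{flagged pairs have }X\ge3\eta/5,\qquad\text{unflagged pairs have }X\le5\eta/3.\tag{C4}$$

### 2. Flagged pairs give progress

Consider a selected pair. Let $\psi^{(r)}$ be its four possible probes, so that $\|\psi^{(r)}-\varphi_r\|=O(\delta)$. Since $\Omega(S)\le1/4$ implies $S\preceq2I$, Eq. (1) controls the rounding errors of both $\Pi$ and $F$. They are $O(\delta)$ in $\ell_1$ norm and $O(\delta\sqrt k)$ in $\|\cdot\|_q$.

Put $b=\sum_rb(\varphi_r)$. By Lemma 3,

$$\sum_r\Pi_j(\varphi_r)\le2\tau q_j+b_j,\qquad\|b\|_q\le\gamma/250 .$$

Call $j$ *regular* if $b_j\le\tau q_j$. For irregular $j$, both $|P_j|$ and $|\tilde F_j|$ are at most $6b_j$. These outcomes contribute less than $\eta/100$ to $X$, so the regular ones contribute at least $\eta/2$.

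For regular $j$, Eq. (C3) places $P_j$ in the disc of radius $6\tau q_j$. Projection onto a disc is nonexpansive, so

$$|P_j-\tilde F_j|\le\min\{|\Delta_j(u,v)|,\ 12\tau q_j\}.$$

Replace $(u,v)$ by $(u',v')$ and apply Eq. (C3) to $\Delta$. The rounding error is negligible against $\gamma$, and we obtain

$$\sum_r\sum_{j\text{ regular}}\frac{\min\{|\Delta_j(\psi^{(r)})|,\ \tau q_j\}^2}{q_j}\gtrsim\eta.\tag{C5}$$

Let $\psi$ be any of the four probes, and write $\Delta_j=\Delta_j(\psi)$. For regular $j$, we have $\Pi_j(\psi)\le4\tau q_j$, and hence $F_j(\psi)\le4\tau q_j+|\Delta_j|$. It follows that

$$\frac{\Delta_j^2}{Q_j+4s|\Delta_j|}\ge\frac{\Delta_j^2}{5q_j+2|\Delta_j|/\tau}\ge\frac{\min\{|\Delta_j|,\tau q_j\}^2}{7q_j}.$$

By Eq. (C5), the positive part of Eq. (A1), averaged over $r$, is $\gtrsim s\eta$ per probe. The envelope bounds the negative part per probe by

$$\frac{2s^2}B\,k\,\|\Pi(\psi)\|_q^2\le\frac{4s^2k\theta}B\le\frac{4s\eta}K .$$

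For large $K$, a step with $m$ probes therefore lowers $D$ in expectation by at least $c\,s\eta m$, where $c>0$ is an absolute constant.

Now remove the abort rule. Stop the routine when it finishes, when a survey estimate first fails, or just after its probe count exceeds $M$. Since $D\ge0$ and initially $D\le d\ln k$, the expected probe count is at most $d\ln k/(cs\eta)$. Markov's inequality gives the claimed abort probability.

### 3. Assembling the levels

In step 5, fewer than $\lceil a/8\rceil$ pairs were selected. So $\dim L<a/4$ and $\dim(L+P_AL)<a/2$. The routine thus visits subspaces $A_1=\mathbb C^d,A_2,\dots,A_{H+1}=\{0\}$ with $H\le\Lambda$. Let $L_\nu$ be the final $L$ of level $\nu$.

Given a unit vector $z$, set $z_H=z$. For $\nu=H,\dots,1$, define

$$x_\nu=P_{A_\nu}z_\nu,\qquad z_{\nu-1}=z_\nu-x_\nu,\qquad y_\nu=x_\nu+2z_{\nu-1}.$$

By construction, $z_\nu$ is orthogonal to $A_{\nu+1}=L_\nu+P_{A_\nu}L_\nu$. Orthogonality to $P_{A_\nu}L_\nu$ gives $x_\nu\perp L_\nu$. Orthogonality to $L_\nu$ then gives $y_\nu\perp L_\nu$. Moreover, $\|x_\nu\|\|y_\nu\|\le2$ and $z_0=0$. Since $\Pi(z_\nu)-\Pi(z_{\nu-1})=\mathrm{Re}\,\Pi(x_\nu,y_\nu)$,

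$$\Pi(z)=\sum_\nu\mathrm{Re}\,\Pi(x_\nu,y_\nu).\tag{C6}$$

Omit the terms with $x_\nu=0$. For each remaining $\nu$, take the net pair nearest to the normalizations of $x_\nu$ and $y_\nu$. This pair was unflagged at the end of level $\nu$, since otherwise step 3 would have continued. Let $q^\nu$ and $\tilde F^\nu$ be its stored data, and define

$$p^*=\sum_\nu\|x_\nu\|\|y_\nu\|\,\mathrm{Re}\,\tilde F^\nu,\qquad U=\frac{\sum_\nu q^\nu}{\|\sum_\nu q^\nu\|_1}.$$

By Eq. (C4), each term $e_\nu$ of $\Pi(z)-p^*$ satisfies

$$\|e_\nu\|^2_{q^\nu}\le4\big(\sqrt{5\eta/3}+O(\delta\sqrt k)\big)^2\le8\eta .$$

Cauchy–Schwarz in each coordinate gives

$$\|\Pi(z)-p^*\|_U^2\le22\Lambda\sum_\nu\|e_\nu\|^2_{q^\nu}\le176\Lambda^2\eta .$$

Let $\hat p(z)$ be the $\|\cdot\|_U$-projection of $p^*$ onto the probability simplex. The simplex contains $\Pi(z)$, so the error does not increase. This proves the Proposition. ∎

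### 4. The full protocol

Start with the uniform envelope, and let $\theta$ be the smallest power of two that is at least $\max\{k,16\}$.

While $\theta>16$, call the routine with $\eta=\theta/(3200\Lambda^2)$, which satisfies Eq. (C1). Then set $W'=(\hat p+U)/2$. By Eq. (C2),

$$\|\Pi(z)\|^2_{W'}\le4\|\hat p\|^2_{\hat p+U}+4\|\Pi(z)-\hat p\|_U^2\le4+\theta/4\le\theta/2 .$$

So $W'$ is a $(\theta/2)$-envelope, and we continue with it.

When $\theta=16$, make a final call with $\eta=\gamma^2$. Equation (C2) then gives $\|\Pi(z)-\hat p(z)\|_1\le\varepsilon$ for every $z$.

Output a POVM $\hat\Pi$ that minimizes $\max_z\|\hat\Pi(z)-\hat p(z)\|_1$ over the net of $\mathbb C^d$. The true POVM achieves at most $\varepsilon$ in this problem. Hence $d_{\rm op}(\Pi,\hat\Pi)\le\varepsilon+2\delta\le2\varepsilon$, and running the protocol with $\varepsilon/2$ gives the stated accuracy.

There are $O(\ell)$ calls. For large $C_2$, the total failure probability is below $1/3$.

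### 5. Counting shots

The survey for the caps uses $\tilde O(d^3/\varepsilon^2+d^2k/\tau^2+dk)$ shots. Each call has $M=\tilde O(\tau d/\eta)$, and its cost has three parts.

- Step 1 runs at most $\Lambda$ times and uses $\tilde O(d^{5/2}k^{1/2}/\varepsilon^2+d^3/\varepsilon^4+k)$ shots.
- Each pass through step 2 uses $\tilde O(ad^2/\varepsilon^4)$ shots. Every pass but the last of its level is followed by at least $a/8$ mini-batch probes. So the values of $a$ sum to at most $8M+2d$, and the total is $\tilde O(\tau d^3/\varepsilon^6)$.
- Step 4 uses at most $MB\le M+\tilde O(dk\theta/\eta^2)=\tilde O(\tau d/\varepsilon^2+dk/\varepsilon^4)$ shots, by Eq. (C1).

The choice of $\tau$ gives

$$\frac{d^2k}{\tau^2}\le dk+\frac{d^{5/2}k^{1/2}}{\varepsilon^3},\qquad\frac{\tau d^3}{\varepsilon^6}\le\frac{d^3}{\varepsilon^6}+\left(\frac{d^3}{\varepsilon^6}\cdot\frac{d^{5/2}k^{1/2}}{\varepsilon^3}\right)^{1/2}.$$

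Adding these contributions proves Eq. (7). ∎

## Appendix D: Proof of Theorem 3

We use Assouad's method [20]. The hard POVMs have $k'\le k/2$ pairs of elements

$$\Pi_{j,\pm}=\frac{I\pm\lambda H_j}{2k'},\qquad\|\lambda H_j\|\le\tfrac12,$$

and all remaining elements are zero.

### 1. A block family

Take $n$ orthogonal blocks $\mathbb C^\beta\oplus\mathbb C^\beta$ inside $\mathbb C^d$. For each block $i$ and each $j$, draw an independent uniform $\beta\times\beta$ sign matrix $\sigma^{ij}$. The expected norm of such a matrix is $O(\sqrt\beta)$ [17]. So there is an absolute constant $C$ such that $\|\sigma^{ij}\|\le C\sqrt\beta-2$ with probability at least $0.99$. Call such a matrix, and each of its signs, *good*.

On block $i$, let $H_j$ have off-diagonal blocks $\sigma^{ij}$ and $(\sigma^{ij})^{\mathsf T}$ if $\|\sigma^{ij}\|\le C\sqrt\beta$. Let $H_j$ vanish everywhere else. We require $\lambda C\sqrt\beta\le1/2$. In total there are $J=nk'\beta^2$ signs.

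Flip one good sign, at position $(x,y)$ of $H_j$. For a probe $\rho$, two outcome probabilities change by at most $2\lambda|\rho_{xy}|/k'$, and both stay at least $1/4k'$. The Kullback–Leibler divergence of that shot is therefore at most $32\lambda^2|\rho_{xy}|^2/k'$.

Since $\mathrm{Tr}\rho^2\le1$, the sum over all good signs is at most $16\lambda^2$. By the chain rule, the corresponding sum for the whole transcript is at most $16\lambda^2N$, even if the probes are adaptive.

Suppose that $N\le cJ/\lambda^2$ for a small constant $c$. By Pinsker's inequality, the total variation distances caused by good flips sum to at most $0.01J$. For any guess of a sign, the error probabilities before and after its flip sum to at least one minus that distance. So any decoder gets an expected fraction of at least $0.49$ of the signs wrong.

Decode each sign from the real part of the corresponding entry of $\hat\Pi_{j,+}-\hat\Pi_{j,-}$. Let $f_{ij}$ be the fraction of wrong signs in $\sigma^{ij}$, set to zero if that matrix was discarded. Let $f$ be the average of the $f_{ij}$. Then $\mathbb Ef\ge0.48$, so $f>0.01$ with probability greater than $1/3$.

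Let $G^{ij}$ be the real part of the corresponding off-diagonal block of the error in $\Pi_{j,+}-\Pi_{j,-}$. Each wrong sign in a retained matrix contributes an entry of size at least $\lambda/k'$. Hence

$$\|G^{ij}\|_F\ge\lambda\beta f_{ij}/k'.\tag{D1}$$

### 2. The two adaptive bounds

Let $\mu$ choose a uniformly random block and the state $(x\oplus y)/\sqrt{2\beta}$ in it, with $x,y$ uniform in $\{\pm1\}^\beta$. The symmetry $y\mapsto-y$ removes the diagonal blocks from the lower bound. The Khintchine–Kahane inequality, applied twice, gives $\mathbb E|x^{\mathsf T}Gy|\ge\|G\|_F/2$. With Eq. (D1),

$$d_{\rm op}\ge d_\mu\ge\frac1{2n}\sum_{i,j}\frac{\|G^{ij}\|_F}{2\beta}\ge\frac{\lambda f}4 .$$

Choose

$$\lambda=400\varepsilon,\quad k'=\lfloor k/2\rfloor,\quad\beta=\min\{\lfloor d/2\rfloor,\lfloor(2C\lambda)^{-2}\rfloor\},\quad n=\lfloor d/2\beta\rfloor .$$

The error then exceeds $\varepsilon$ whenever $f>0.01$. A successful protocol therefore needs $N\gtrsim J/\lambda^2\gtrsim k\min\{d/\varepsilon^4,d^2/\varepsilon^2\}$.

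For the other bound, choose $k'=n=1$, $\beta=\lfloor d/2\rfloor$, and $\lambda=200\varepsilon/\sqrt\beta$. Then

$$d_{\rm op}\ge\tfrac12\|G^{11}\|\ge\frac{\|G^{11}\|_F}{2\sqrt\beta}\ge100\varepsilon f .$$

Hence $N\gtrsim\beta^2/\lambda^2\gtrsim d^3/\varepsilon^2$.

### 3. The nonadaptive bound

Take $k'=\lfloor k/2\rfloor$ and $\lambda=200\varepsilon$. Let $H_j=\sigma_j|v\rangle\langle v|$, with uniform signs $\sigma_j$ and a Haar-random unit vector $v$. Flipping one sign costs a divergence of at most $8\lambda^2\langle v|\rho|v\rangle^2/k'$ per shot.

Nonadaptive probes are independent of $v$, so $\mathbb E\langle v|\rho|v\rangle^2\le2/d^2$. The divergences of all flips thus sum to at most $16\lambda^2N/d^2$ on average.

Suppose that $N\le ck'd^2/\lambda^2$. As above, a decoder that knows $v$ gets a fraction $f>0.01$ of the signs wrong with probability greater than $1/3$. Decoding from $\langle v|\hat\Pi_{j,+}-\hat\Pi_{j,-}|v\rangle$ shows that $d_{\rm op}\ge\lambda f/2>\varepsilon$ on this event. Hence $N\gtrsim d^2k/\varepsilon^2$. ∎

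## References

[1] J. Fiurášek, Phys. Rev. A **64**, 024102 (2001).

[2] Y. Wang *et al.*, Two-stage estimation for quantum detector tomography, arXiv:1905.05323.

[3] A. Gaikwad, M. S. Torres, and A. F. Kockum, Quantum measurement tomography with mini-batch stochastic gradient descent, arXiv:2511.15682.

[4] L. Zambrano, S. Ramos-Calderer, and R. Kueng, Fast quantum measurement tomography with optimal error bounds, arXiv:2507.04500.

[5] A. A. Mele and L. Bittel, Optimal learning of quantum channels in diamond distance, arXiv:2512.10214.

[6] K. Chen and A. Oufkir, Near-optimal incoherent tomography of low-rank quantum channels, arXiv:2609.23752.

[7] S. Xiao, Y. Wang, D. Dong, and J. Zhang, Optimal and two-step adaptive quantum detector tomography, arXiv:2106.09255; S. Xiao *et al.*, arXiv:2509.05988.

[8] S. Chen, B. Huang, J. Li, A. Liu, and M. Sellke, When does adaptivity help for quantum state learning?, FOCS (2023).

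[9] K. Tsuda, G. Rätsch, and M. K. Warmuth, J. Mach. Learn. Res. **6**, 995 (2005).

[10] A. Youssry, C. Ferrie, and M. Tomamichel, arXiv:1807.01852; S. Aaronson, X. Chen, E. Hazan, S. Kale, and A. Nayak, arXiv:1802.09025.

[11] C.-M. Lin, Y.-M. Hsu, and Y.-H. Li, Maximum-likelihood quantum state tomography by Soft-Bayes, arXiv:2012.15498.

[12] M. Hardt and G. N. Rothblum, A multiplicative weights mechanism for privacy-preserving data analysis, FOCS (2010).

[13] M. Guţă, J. Kahn, R. Kueng, and J. A. Tropp, J. Phys. A **53**, 204001 (2020).

[14] J. Acharya, C. Daskalakis, and G. Kamath, Optimal testing for properties of distributions, NeurIPS (2015).

[15] H.-C. Cheng, M.-H. Hsieh, and P.-C. Yeh, The learnability of unknown quantum measurements, arXiv:1501.00559.

[16] F. B. Maciejewski, Z. Puchała, and M. Oszmaniec, Exploring quantum average-case distances: proofs, properties, and examples, IEEE Trans. Inf. Theory **69** (2023), Theorem 2.

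[17] R. Vershynin, *High-Dimensional Probability* (Cambridge University Press, 2018), Chap. 4.

[18] S. Boucheron, G. Lugosi, and P. Massart, *Concentration Inequalities* (Oxford University Press, 2013).

[19] R. Adamczak, Electron. J. Probab. **13**, 1000 (2008).

[20] B. Yu, Assouad, Fano, and Le Cam, in *Festschrift for Lucien Le Cam* (Springer, 1997).
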